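\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\CD}{{\rm CD}}
\newcommand{\Ric}{{\rm Ricci}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\eps}{\varepsilon}

\title{\large{\bf Curvature-dimension condition on conformally normed spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the norms on $\R^n$ whose synthetic lower Ricci bound survives a conformal transformation. If one non-zero, compactly supported $C^2$ perturbation satisfies $\CD(K,\infty)$ for some $C^2$ weight, then the norm is strongly convex and of class $C^{2,1}$. Conversely, for these norms all compactly supported $C^2$ perturbations satisfy a curvature-dimension condition, and we compute the optimal bound. In particular, the Lott--Sturm--Villani condition is not stable under smooth conformal perturbation.
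\end{abstract}

\tableofcontents

\section{Introduction}

Consider a complete $n$-dimensional Riemannian manifold $(M,g)$ with Ricci curvature at least $K$, and a smooth function $w$ on it. For $N>n$, the $N$-Ricci curvature of the time-changed space $(M,e^{2w}g,e^{2w}{\rm Vol}_g)$ is bounded below by
\begin{equation}\label{eq:riem}
e^{-2w}\Big(K-\Delta w-\frac{(n-2)(N-2)}{N-n}|\d w|^2\Big).
\end{equation}
The right-hand side does not depend on the regularity of $g$, so one may expect such an estimate on singular spaces as well.

For the ${\rm RCD}$ spaces of Ambrosio--Gigli--Savar\'e \cite{AGS} this is by now well understood. Sturm \cite{S-R} found the transformation rule for diffusion operators with a smooth core. Han \cite{H-C} proved it on ${\rm RCD}^*(K,N)$ spaces, and Han--Sturm \cite{HS} allowed conformal factors with measure-valued Laplacian. For recent applications see \cite{BRRT}. All these proofs go through Bochner's inequality for a linear Laplacian. They do not apply to the larger class of $\CD(K,N)$ spaces of Lott--Villani \cite{LV} and Sturm \cite{S-O}.

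The model spaces of that larger class are the normed spaces. For every norm $F$ on $\R^n$, however irregular, $(\R^n,F,\mathcal L^n)$ satisfies $\CD(0,n)$ (see the last theorem in \cite{V}). Given functions $w,v$ on $\R^n$, we put $M':=(\R^n,\d',\mm')$, where
\begin{itemize}
\item[i)] $\mm':=e^v\mathcal L^n$,
\item[ii)] $\d'(x,y):=\inf\big\{\int_0^1e^{w(\gamma_t)}F(\dot\gamma_t)\,\d t:\ \gamma\text{ Lipschitz},\ \gamma_0=x,\ \gamma_1=y\big\}$.
\end{itemize}
This leads to three questions.
\begin{itemize}
\item[1)] Does a $\CD(K,N)$ space keep some lower Ricci bound after a smooth conformal perturbation?
\item[2)] For which norms is this the case, and what replaces \eqref{eq:riem}?
\item[3)] When can the dimension be kept, and when is it enough to control a Laplacian of $w$?
\end{itemize}

For smooth, strongly convex norms one can appeal to Ohta's theory of Finsler manifolds \cite{O-F} and to the classical formulas for conformal changes (see e.g.\ \cite{BC}). For other norms we know of no earlier answer. The closest results concern a different geometry: Magnabosco--Rossi \cite{MR} and Borza--Magnabosco--Rossi--Tashiro \cite{BMRT} disprove the $\CD$ condition on sub-Finsler spaces with smooth measures. It is also shown in \cite{BMRT} that the measure contraction property on the Heisenberg group forces the norm to be $C^1$ and strongly convex.

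We call $F$ \emph{regular} if $F^2$ is of class $C^2$ on $\R^n\setminus\{0\}$, with locally Lipschitz and positive definite Hessian. We call $F$ \emph{Euclidean} if it comes from a scalar product. Our results give the following classification.

\begin{theorem}\label{th:intro}
Let $F$ be a norm on $\R^n$, $n\ge2$, and let $w\in C^2_c(\R^n)$ be non-zero.
\begin{itemize}
\item[1)] {\rm(Rigidity, Theorem \ref{th:regular})} If $F$ is not regular, then $M'$ is not $\CD(K,N)$ for any $v\in C^2(\R^n)$, $K\in\R$ and $N\in(1,\infty]$.
\item[2)] {\rm(Stability, Theorem \ref{th:cd})} If $F$ is regular, $v\in C^2_c(\R^n)$ and $N\in(n,\infty]$, then $M'$ is $\CD(K,N)$ for some $K\in\R$. The best $K$ is the infimum of the function $\Ric'_N$ in \eqref{eq:ricci}.
\item[3)] {\rm(Dimension, Corollary \ref{co:dim})} There are $v\in C^2(\R^n)$ and $K\in\R$ for which $M'$ is $\CD(K,n)$ if and only if $F$ is Euclidean.
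\end{itemize}
\end{theorem}

Part 1) applies to all polyhedral norms and to the $\ell^p$ norms with $p\ne2$. For them every non-trivial compactly supported smooth perturbation, however small, destroys all lower Ricci bounds. So the answer to the first question is negative. We also show in Corollary \ref{co:time} that only Euclidean norms admit an estimate like \eqref{eq:riem}. Throughout the paper the density $e^v$ is positive and of class $C^2$; rougher reference measures are not treated.

The main difficulty lies in part 1). For a general norm, geodesics of $M'$ may branch, they need not be unique, and there is no Jacobi equation. We therefore construct a transport along the characteristics of a mollified norm. Along these curves the momentum drifts in the direction of $\nabla w$, so the second difference of the entropy detects a third derivative of the mollified norm. We then show that the midpoint of any true optimal transport is so close to ours that the entropy inequality can be transferred. This gives an estimate at every scale, and an iteration of Campanato type yields $C^2$ regularity. After that the Riccati equation is available, and it supplies the remaining Lipschitz bound. For the transformation formula we complete the square in the Hessian, as in \cite{S-R,H-C}. The computation is done in Hamiltonian form, cf.\ \cite{Lee}.

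Section 2 recalls the curvature-dimension condition and the method of characteristics, and collects some estimates for convex functions. In Section 3 we first prove the regularity of the norm, and then the transformation formula and its corollaries.

\section{Preliminaries}

We work in the following setting.

\begin{assumption}\label{assumption}
We assume that
\begin{itemize}
\item[a)] $F$ is a norm on $\R^n$ and $n\ge2$;
\item[b)] $w,v\in C^2(\R^n)$ and $w$ is bounded;
\item[c)] the vectors $\nabla w(x)$, $x\in\R^n$, span $\R^n$.
\end{itemize}
\end{assumption}

Here $\nabla$, $|\cdot|$ and the balls $B_r$ refer to the standard Euclidean structure. Condition c) says that there is no direction along which $w$ is constant. It holds for every non-zero $w$ with compact support. We fix points $x_1,\dots,x_n$ such that the vectors $\nabla w(x_i)$ form a basis.

Let $F^*$ be the dual norm, and put
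\[
h:=\tfrac12(F^*)^2,\qquad h^*=\tfrac12F^2,\qquad a:=e^{-2w},\qquad L(x,\xi):=h^*(\xi)/a(x).
\]
By Legendre duality and the inverse function theorem, $F$ is regular if and only if $F^*$ is. Where the Hessian of $h$ exists we denote it by $G$. By homogeneity, $G(p)p=\nabla h(p)$.

The space $M'$ is proper and geodesic, and $\d'$ is bi-Lipschitz to the Euclidean distance. Its constant speed geodesics are the minimizers of $\int L(\gamma,\dot\gamma)\,\d t$. Every $W_2$-geodesic is the family of marginals of an \emph{optimal dynamical plan} $\Pi$, that is, a probability measure on curves which minimizes the average action among those with the same end marginals \cite[Chapter 7]{V}.

Since lowering $K$ weakens the curvature-dimension condition, we only consider $K\le0$. Put $\Ent(\rho\,\mm'):=\int\rho\log\rho\,\d\mm'$ and
\[
\tau_{K,N}^{(t)}(r):=t^{1/N}\bigg(\frac{\sinh\big(tr\sqrt{-K/(N-1)}\big)}{\sinh\big(r\sqrt{-K/(N-1)}\big)}\bigg)^{1-1/N},
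\]
with the value $t$ if $Kr=0$.

\begin{definition}[Curvature-dimension condition, \cite{LV,S-O}]
The space $M'$ is $\CD(K,\infty)$ if any two probability measures $\mu_0,\mu_1$ with bounded, compactly supported densities are joined by an optimal dynamical plan $\Pi$ whose marginals $\mu_t=\rho_t\mm'$ satisfy
\[
\Ent(\mu_t)\le(1-t)\Ent(\mu_0)+t\,\Ent(\mu_1)-\tfrac K2t(1-t)W_2^2(\mu_0,\mu_1).
\]
For $N<\infty$ it is $\CD(K,N)$ if instead, for all $N'\ge N$ and with $r=\d'(\gamma_0,\gamma_1)$,
\[
\int\rho_t^{1-1/N'}\d\mm'\ge\int\Big(\tau_{K,N'}^{(1-t)}(r)\rho_0(\gamma_0)^{-1/N'}+\tau_{K,N'}^{(t)}(r)\rho_1(\gamma_1)^{-1/N'}\Big)\,\d\Pi(\gamma).
\]
\end{definition}

Letting $N'\to\infty$ shows that $\CD(K,N)$ implies $\CD(K,\infty)$.

\bigskip

Next we recall the method of characteristics (see \cite[Chapter 1]{CS}). Let $k\ge h$ be a convex function which is $C^2$ away from the origin, and let $u_0$ be a quadratic polynomial. Near a point where $\nabla u_0\ne0$ we solve
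\[
\dot X=a(X)\nabla k(P),\qquad\dot P=-k(P)\nabla a(X),\qquad(X_0,P_0)=(x,\nabla u_0(x)).
\]
The differentials $Y:=D_xX$ and $Z:=D_xP$ satisfy
\begin{equation}\label{eq:lin}
\dot Y=\nabla k\,\nabla a^TY+a\nabla^2k\,Z,\qquad\dot Z=-k\nabla^2a\,Y-\nabla a\,\nabla k^TZ.
\end{equation}
As long as $X_t$ is a diffeomorphism, there is a $C^2$ solution of $\partial_tu+a\,k(\nabla u)=0$ with $\nabla u_t(X_t)=P_t$. Its Hessian $U_t:=\nabla^2u_t(X_t)=ZY^{-1}$ obeys the Riccati equation
\begin{equation}\label{eq:riccati}
\dot U=-k\nabla^2a-\nabla a\,\nabla k^TU-U\nabla k\,\nabla a^T-aU\nabla^2k\,U.
\end{equation}
The weighted logarithmic Jacobian $y(t):=\log\det Y_t+v(X_t)$ satisfies
\begin{equation}\label{eq:y}
y'=a(X)\tr\big(\nabla^2k(P)U\big)+b(X)\cdot\nabla k(P),\qquad b:=\nabla a+a\nabla v\in C^1.
\end{equation}
For a Lipschitz curve $\gamma$ in the domain of $u$, put $q_t:=\nabla u_t(\gamma_t)$ and
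\[
E_t(\gamma):=L(\gamma_t,\dot\gamma_t)-\dot\gamma_t\cdot q_t+a(\gamma_t)k(q_t).
\]
Then $E_t\ge0$ by Fenchel's inequality, and
\begin{equation}\label{eq:calib}
\int_{t_1}^{t_2}L(\gamma,\dot\gamma)\,\d t=u_{t_2}(\gamma_{t_2})-u_{t_1}(\gamma_{t_1})+\int_{t_1}^{t_2}E_t(\gamma)\,\d t.
\end{equation}

If $h$ itself is $C^2$ away from the origin, we may take $k=h$. In this case $y$ is determined by the data $(x,p,U):=(x,\nabla u_0(x),\nabla^2u_0)$, where $p\ne0$ and the symmetric matrix $U$ are arbitrary. The curve $X_t$ has constant speed $s:=(2a(x)h(p))^{1/2}$ in $M'$.

We need the following facts about smooth Finsler manifolds.

\begin{proposition}[\cite{O-F,OS}]\label{prop:ohta}
Suppose that $F$ is regular and smooth away from the origin, that $w,v$ are smooth, and that $N\in(n,\infty]$. Then $M'$ is $\CD(K,N)$ if and only if its weighted Ricci curvature is at least $K$ on unit vectors. At the unit vector $\dot X_0/s$ this curvature equals
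\[
s^{-2}\inf_U\big\{-y''(0)-y'(0)^2/N\big\}.
\]
\end{proposition}

The first statement is the main theorem of \cite{O-F}. The second is the Bochner--Weitzenb\"ock formula of \cite{OS}, minimized over the Hessian. We also use that $\CD(K,N)$ passes to pointed measured Gromov--Hausdorff limits \cite[Theorem 29.25]{V}.

\bigskip

Finally we turn to mollifications. Let $\kappa(z):=c\exp(-1/(1-|z|^2))$ on $B_1$, extended by zero and normalized to have integral one. Put $\kappa_r:=r^{-n}\kappa(\cdot/r)$ and $h_r:=h*\kappa_r$. Then $h_r$ is convex and $h_r\ge h$. On bounded sets we have $|\nabla h_r|\le C$ and $|\nabla^2h_r|\le C/r$. The distributional Hessian $D^2h$ is a non-negative matrix-valued measure, with trace $\Delta h$. We define
\[
\Lambda(\theta):=1+\max_{|p|=1}|\nabla^2h_\theta(p)|,\qquad o_\eta(p):={\rm diam}\,\partial h\big(\overline{B_{2\eta}(p)}\big),
\]
where $\partial h$ is the subdifferential.

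\begin{lemma}\label{le:convex}
Let $\theta$ be small, $0<\eta\le\theta$ and $\frac14\le|p_0|\le4$. Then
\begin{itemize}
\item[a)] $\Delta h(B_{6\theta}(p_0))\le C\theta^n\Lambda(\theta)$. In particular $\int_{B_{2\theta}(p_0)}|\nabla^2h_\eta|\le C\theta^n\Lambda(\theta)$ and $\Lambda(\theta/2)\le C\Lambda(\theta)$.
\item[b)] $\int_{B_{2\theta}(p_0)}o_\eta\le C\eta\,\theta^n\Lambda(\theta)$.
\item[c)] $h^*(\nabla h_\eta(p))-p\cdot\nabla h_\eta(p)+h_\eta(p)\le\eta\,o_\eta(p)$ for every $p$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Since $\kappa_\theta\ge c\theta^{-n}$ on $B_{\theta/2}$, we have $\Delta h(B_{\theta/2}(p))\le C\theta^n\Lambda(\theta)$ when $|p|=1$. The claim follows from the homogeneity $\Delta h(tE)=t^n\Delta h(E)$ and a covering by boundedly many balls.

b) Applying the Poincar\'e inequality twice, we find an affine function $l$ with $\|h-l\|_{L^1(B_{4\eta}(p))}\le C\eta^2\Delta h(B_{4\eta}(p))$. As $h-l$ is convex, its Lipschitz constant on $B_{3\eta}(p)$ is at most $C\eta^{-n-1}$ times this norm \cite[Section 6.3]{EG}. Thus $o_\eta(p)\le C\eta^{1-n}\Delta h(B_{4\eta}(p))$. Now integrate in $p$ and use a).

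c) Jensen's inequality and the identity $h^*(\nabla h(q))=q\cdot\nabla h(q)-h(q)$ give
\[
h^*(\nabla h_\eta(p))\le p\cdot\nabla h_\eta(p)-h_\eta(p)-\int z\cdot\nabla h(p-z)\kappa_\eta(z)\,\d z.
\]
Since $\int z\kappa_\eta(z)\,\d z=0$, the last integral is at most $\eta\,o_\eta(p)$ in absolute value.
\end{proof}

\section{Main results}

\subsection{Regularity of the norm}

We begin with the estimate at a single scale. No regularity of $F$ is assumed.

\begin{lemma}\label{le:scale}
Suppose that $M'$ is $\CD(K,\infty)$. Fix $x_0\in\R^n$ and an invertible symmetric matrix $A$. Then there is a constant $C$ such that, for all small $\theta$ and all $p_0$ with $\frac13\le|p_0|\le3$,
\[
\partial_\ell\tr\big(A\nabla^2h_\theta\big)(p_0)\le C\theta^{-4/5}\Lambda(\theta),\qquad\ell:=-h(p_0)\nabla a(x_0).
\]
\end{lemma}

\begin{proof}
We may assume $x_0=0$. Write $\Lambda:=\Lambda(\theta)$ and choose
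\[
\theta=\delta^4,\qquad\lambda:=\delta^3,\qquad\eps:=\delta^5,\qquad\eta:=\delta^6.
\]
Constants below may depend on $F,w,v,K,A$, but not on $\delta$ or $p_0$.

\medskip
\noindent\emph{Step 1: an approximate transport.}
We use the characteristics for $k=h_\eta$ and $u_0(x)=p_0\cdot x+\frac\lambda2x\cdot Ax$, with $x\in B_1$ and $|t|\le\eps$. Clearly $X_t=x+O(\eps)$ and $P_t=P_0+O(\eps)$. As long as $|Y|\le2$ and $|Z|\le(|A|+1)\lambda$, the equations \eqref{eq:lin} give $|\dot Y|\le C(1+\lambda/\eta)$ and $|\dot Z|\le C$. Since $\eps\lambda/\eta=\delta^2$ and $\lambda\delta^2=\eps$, a continuity argument yields
\begin{equation}\label{eq:YZU}
Y_t=I+O(\delta^2),\qquad Z_t=\lambda A+O(\eps),\qquad U_t=\lambda A+O(\eps).
\end{equation}
So $X_t$ and $P_t$ are injective on $B_1$. Moreover $u_t$ is defined on $B_{1/2}$, with $|\nabla u_t|\le C$ and $|\nabla^2u_t|\le C\lambda$ there.

Let $\mu_0:=\rho\,\mathcal L^n$, where
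\[
\rho(x):=|\det(\lambda A)|\,\kappa_\theta(\lambda Ax)=|\det A|\,\delta^{-n}\kappa(Ax/\delta),
\]
and let $\mu_t:=(X_t)_\sharp\mu_0$. These measures are supported in $B_{C\delta}$. By \eqref{eq:YZU}, the measure $(P_t)_\sharp\mu_0$ is supported in $B_{2\theta}(p_0)$ and has density at most $C\theta^{-n}$. Lemma \ref{le:convex} then gives
\begin{equation}\label{eq:avg}
\int|\nabla^2h_\eta(P_t)|\,\d\mu_0\le C\Lambda,\qquad\int o_\eta(P_t)\,\d\mu_0\le C\eta\Lambda.
\end{equation}

\medskip
\noindent\emph{Step 2: the second difference of the entropy.}
We claim that
\begin{equation}\label{eq:second}
2\Ent(\mu_0)-\Ent(\mu_\eps)-\Ent(\mu_{-\eps})=\lambda\eps^2a(0)\,\partial_\ell\tr(A\nabla^2h_\theta)(p_0)+O(\eps^2\Lambda).
\end{equation}
By the change of variables formula, the left-hand side equals
\[
\int_0^\eps\int\big(y'(t)-y'(-t)\big)\,\d\mu_0\,\d t.
\]
In \eqref{eq:y}, the term $b(X)\cdot\nabla h_\eta(P)$ has time derivative bounded by $C(1+|\nabla^2h_\eta(P)|)$. Also $a(X_t)U_t=\lambda a(x)A+O(\eps)$. Hence \eqref{eq:avg} gives
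\begin{equation}\label{eq:yk}
\int\big(y'(t)-y'(-t)\big)\,\d\mu_0=\lambda\int\tr(A\nabla^2h_\eta)\,(m_t-m_{-t})\,\d p+O(\eps\Lambda),
\end{equation}
where $m_t$ is the Lebesgue density of $(P_t)_\sharp(a\mu_0)$.

For $x\in B_{C\delta}$ we have $\dot P=\ell+O(\delta)$, so that
\[
P_t(x)=p_0+\lambda Ax+t\ell+O(\eps\delta).
\]
Each $p\in B_{2\theta}(p_0)$ is of the form $P_t(x)$, with $x=(\lambda A)^{-1}(p-p_0)+O(\delta^2)$. Using $\det Z_t=\det(\lambda A)(1+O(\delta^2))$ and $\eps/\theta=\delta$, we get
\[
m_t(p)=a\big((\lambda A)^{-1}(p-p_0)\big)\,\kappa_\theta(p-p_0-t\ell)+O(\delta^2\theta^{-n}).
\]
The first factor is independent of $t$ and equals $a(0)+O(\delta)$. By Taylor's formula,
\[
m_t(p)-m_{-t}(p)=-2t\,a(0)\,\partial_\ell\kappa_\theta(p-p_0)+O(\delta^2\theta^{-n})
\]
on $B_{2\theta}(p_0)$, and $m_{\pm t}$ vanish elsewhere. We insert this in \eqref{eq:yk} and move the mollification $\kappa_\eta$ from $h$ to $\partial_\ell\kappa_\theta$. Note that
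\[
\eps\,|\partial_\ell\kappa_\theta*\kappa_\eta-\partial_\ell\kappa_\theta|\le C\eps\eta\,\theta^{-n-2}=C\delta^3\theta^{-n}.
\]
By Lemma \ref{le:convex} a), the right-hand side of \eqref{eq:yk} is therefore
\[
2t\lambda a(0)\,\partial_\ell\tr(A\nabla^2h_\theta)(p_0)+O(\eps\Lambda).
\]
Integration in $t$ proves \eqref{eq:second}.

\medskip
\noindent\emph{Step 3: the true midpoint is close to $\mu_0$.}
The characteristics have bounded speed, so $W_2(\mu_{-\eps},\mu_\eps)\le C\eps$. By $\CD(K,\infty)$ there is an optimal dynamical plan $\Pi$ from $\mu_{-\eps}$ to $\mu_\eps$, parametrized on $[-\eps,\eps]$, whose marginal $\nu$ at time $0$ satisfies
\begin{equation}\label{eq:mid}
2\Ent(\nu)\le\Ent(\mu_\eps)+\Ent(\mu_{-\eps})+C\eps^2.
\end{equation}
The geodesics charged by $\Pi$ stay in a ball $D:=B_{C\delta}\subset B_{1/2}$, which we take to contain the support of $\mu_0$.

Along the characteristics, $E_t\le C\eta\,o_\eta(P_t)$ by Lemma \ref{le:convex} c). We compare $\Pi$ with the plan formed by the characteristics, which has the same end marginals. From \eqref{eq:calib} and \eqref{eq:avg} we obtain
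\begin{equation}\label{eq:excess}
\iint_{-\eps}^\eps E_t(\gamma)\,\d t\,\d\Pi(\gamma)\le C\eps\eta^2\Lambda.
\end{equation}

To a geodesic $\gamma$ we associate the point $x:=X_{-\eps}^{-1}(\gamma_{-\eps})$, whose law under $\Pi$ is $\mu_0$. Write $X_t,P_t$ for the characteristic through $x$. We claim that for almost every $t$,
\begin{equation}\label{eq:vel}
|\dot\gamma_t-\dot X_t|\le C\big(|\gamma_t-X_t|+o_\eta(P_t)+E_t(\gamma)/\eta\big).
\end{equation}
If the constant speed $\sigma$ of $\gamma$ exceeds a large constant $C_0$, then $E_t\ge\sigma^2/2-C\sigma\ge\sigma^2/4$, and \eqref{eq:vel} is clear.

Otherwise $|\gamma_t-X_t|\le C\eps$, and so $|q_t-P_t|\le C\lambda\eps\le\eta$. Put $\zeta:=\dot\gamma_t/a(\gamma_t)$. Since $h_\eta\ge h$, we have $h^*(\zeta)-\zeta\cdot q_t+h(q_t)\le CE_t$. For $|z|=\eta$, Fenchel's inequality at $q_t+z$ now gives
\[
\zeta\cdot z\le h(q_t+z)-h(q_t)+CE_t\le\nabla h_\eta(P_t)\cdot z+\eta\,o_\eta(P_t)+CE_t.
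\]
In the last step we used that the segment $[q_t,q_t+z]$ lies in $\overline{B_{2\eta}(P_t)}$, and that $\nabla h_\eta(P_t)$ is an average of gradients of $h$ in this ball. Thus
\[
|\zeta-\nabla h_\eta(P_t)|\le o_\eta(P_t)+CE_t/\eta,
\]
which implies \eqref{eq:vel}.

Gronwall's lemma on $[-\eps,0]$, together with \eqref{eq:avg} and \eqref{eq:excess}, yields
\begin{equation}\label{eq:W1}
\int|\gamma_0-x|\,\d\Pi(\gamma)\le C\eps\eta\Lambda=C\delta^{11}\Lambda.
\end{equation}

\medskip
\noindent\emph{Step 4: transfer of the entropy inequality.}
On $D$ let $\psi:=\log\max\{\rho,\delta^{10-n}\}$. Then $\int_De^\psi\,\d x\le1+C\delta^{10}$. Where $\kappa(z)\ge c\delta^{10}$, the explicit form of $\kappa$ gives $|\nabla\log\kappa(z)|\le C\log^2\delta$. Hence $\psi$ has Lipschitz constant at most $C\delta^{-1}\log^2\delta$. By Jensen's inequality and \eqref{eq:W1},
\begin{align*}
\Ent(\nu)&\ge\int(\psi-v)\,\d\nu-\log\int_De^\psi\,\d x\\
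&\ge\int(\psi-v)\,\d\mu_0-C\delta^{10}\Lambda\log^2\delta\\
&\ge\Ent(\mu_0)-C\eps^2\Lambda\log^2\delta.
\end{align*}
Combining this with \eqref{eq:mid} and \eqref{eq:second}, we arrive at
\[
\partial_\ell\tr(A\nabla^2h_\theta)(p_0)\le C\lambda^{-1}\Lambda\log^2\delta\le C\theta^{-4/5}\Lambda.\qedhere
\]
\end{proof}

\begin{proposition}[Second derivatives of the dual norm]\label{prop:C2}
If $M'$ is $\CD(K,\infty)$, then $h\in C^2(\R^n\setminus\{0\})$.
\end{proposition}

\begin{proof}
Choose a basis of the space of symmetric matrices consisting of invertible ones. Apply Lemma \ref{le:scale} to $\pm A$, with $A$ in this basis, and to the points $x_1,\dots,x_n$. This gives
\[
|\nabla^3h_\theta|\le C\theta^{-4/5}\Lambda(\theta)\qquad\text{on }\{\tfrac13\le|p|\le3\}.
\]
We compare both $\nabla^2h_\theta$ and $\nabla^2h_{\theta/2}$ with $\nabla^2h_\theta*\kappa_{\theta/2}=\nabla^2h_{\theta/2}*\kappa_\theta$. Since $\Lambda(\theta/2)\le C\Lambda(\theta)$, we find
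\[
|\nabla^2h_{\theta/2}-\nabla^2h_\theta|\le C\theta^{1/5}\Lambda(\theta)\qquad\text{on }\{\tfrac12\le|p|\le2\}.
\]
In particular $\Lambda(\theta/2)\le(1+C\theta^{1/5})\Lambda(\theta)$, so $\Lambda(2^{-j})$ is bounded. Therefore $\nabla^2h_{2^{-j}}$ converges uniformly on the annulus, and homogeneity finishes the proof.
\end{proof}

From now on we can use the characteristics with $k=h$. The Hessian $G$ is still allowed to be degenerate.

\begin{lemma}\label{le:jac}
Suppose that $M'$ is $\CD(K,N)$, $N\in(1,\infty]$. For all data $(x,p,U)$, the function $y(t)+Ks^2t^2/2$ is concave near $t=0$. If $y'$ is differentiable at $0$, then
\begin{equation}\label{eq:jac}
y''(0)+y'(0)^2/N\le-Ks^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be the uniform probability measure on a small ball about $x$. Put $\mu_t:=(X_t)_\sharp\mu$, and let $t_1<t_2$ be close to $0$. All geodesics between the supports of $\mu_{t_1}$ and $\mu_{t_2}$ stay in the domain of $u$. Now $E_t(\gamma)=0$ if and only if $\dot\gamma_t=a(\gamma_t)\nabla h(\nabla u_t(\gamma_t))$, and this equation has a $C^1$ right-hand side. By \eqref{eq:calib}, the characteristics form the only optimal dynamical plan from $\mu_{t_1}$ to $\mu_{t_2}$.

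The density of $\mu_t$ with respect to $\mm'$, evaluated at $X_t$, is a constant times $e^{-y(t)}$. We insert this in the $\CD(K,\infty)$ inequality and shrink the ball to $x$. This gives the concavity, and \eqref{eq:jac} for $N=\infty$. For finite $N$, the same argument with $t_2=-t_1=t$ gives
\[
e^{y(0)/N}\ge\tau_{K,N}^{(1/2)}(2ts)\big(e^{y(t)/N}+e^{y(-t)/N}\big).
\]
Since $\tau_{K,N}^{(1/2)}(2ts)=\frac12\big(1+\frac{Ks^2t^2}{2N}+O(t^4)\big)$, we obtain \eqref{eq:jac}.
\end{proof}

\begin{theorem}[A lower Ricci bound forces a regular norm]\label{th:regular}
Under Assumption \ref{assumption}, if $M'$ is $\CD(K,N)$ for some $K\in\R$ and $N\in(1,\infty]$, then $F$ is regular.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:C2}, $G$ is continuous on $\R^n\setminus\{0\}$. Let $(x,p)$ range over a compact subset of $\R^n\times(\R^n\setminus\{0\})$. Fix a unit vector $z$, put $g(p):=z\cdot G(p)z$, and take $U=\sigma zz^T$ with $\sigma\in\R$. The curve $(X_t,P_t)$ through $(x,p)$ does not depend on $\sigma$.

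In \eqref{eq:y} every factor except $G(P_t)$ is $C^1$ in $t$. So Lemma \ref{le:jac} and \eqref{eq:riccati} imply
\[
\limsup_{t\to0}\,\sigma\,\frac{g(P_t)-g(p)}t\le C\Big(1+|\tr(GU)|+|G\nabla a\cdot U\nabla h|+\tr(GUGU)\Big).
\]
Here $\tr(GU)=\sigma g$ and $\tr(GUGU)=\sigma^2g^2$. Since $\nabla h=Gp$ and $G\ge0$, the Cauchy--Schwarz inequality gives
\[
|G\nabla a\cdot U\nabla h|=|\sigma|\,|z\cdot G\nabla a|\,|z\cdot Gp|\le C|\sigma|g.
\]
Choose $\sigma=\pm1/(g(p)+\tau)$ with $\tau>0$. We see that the Dini derivatives of $\varphi:=\log(g+\tau)$ along the curves $P_t$ are bounded by a constant independent of $z$ and $\tau$. Hence $\varphi$ is uniformly Lipschitz along these curves.

The characteristic starting at $(x_i,p)$ satisfies $P_t=p-t\,h(p)\nabla a(x_i)+O(t^2)$, and the vectors $\nabla a(x_i)$ form a basis. Let $q$ be close to $p$. Following $n$ such curves one after another, for times $O(|q-p|)$, we reach a point $p'$ with
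\[
|p'-q|\le C|q-p|^2,\qquad|\varphi(p')-\varphi(p)|\le C|q-p|.
\]
We iterate and use the continuity of $\varphi$ to get $|\varphi(q)-\varphi(p)|\le C|q-p|$. Letting $\tau\to0$, we have locally
\[
G(q)\le e^{C|q-p|}G(p).
\]
Thus $G$ is locally Lipschitz. Moreover, for $z\ne0$ the set $\{p:z\cdot G(p)z=0\}$ is open and closed in the connected set $\R^n\setminus\{0\}$. It does not contain $z$, because $z\cdot G(z)z=2h(z)$. So it is empty, and $G$ is positive definite.
\end{proof}

\subsection{Ricci curvature of the transformed space}

In this subsection $F$ is regular. Let $\mathcal D$ be the set of $p$ with $F^*(p)=1$ at which $G$ is differentiable. By Rademacher's theorem and homogeneity, it has full measure in the dual unit sphere.

For $p\in\mathcal D$ put $\xi:=\nabla h(p)$, and
\[
\langle\d f,\d w\rangle_p:=\nabla f\cdot G(p)\nabla w,\qquad\Delta_pw:=\tr\big(G(p)\nabla^2w\big).
\]
The deviation of $F$ from a Euclidean norm enters through the endomorphism $T$ and the scalar $S$ given by
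\[
T:=G(p)^{-1}\,\partial_{\nabla w(x)}G(p),\qquad S:=\partial_\xi(v-nw)+\tfrac12\tr T.
\]

\begin{definition}[$N$-Ricci curvature of $M'$]
Let $f:=v-2w$. For $N\in(n,\infty]$, $x\in\R^n$ and $p\in\mathcal D$, we define
\begin{equation}\label{eq:ricci}
\begin{aligned}
\Ric'_N(x,p):=e^{-2w}\Big(&-\xi\cdot\nabla^2f\,\xi-\Delta_pw-\langle\d f,\d w\rangle_p+2\,\partial_\xi w\,\partial_\xi f\\
&-(n-2)(\partial_\xi w)^2+\partial_\xi w\,\tr T-\tfrac14\tr(T^2)-\frac{S^2}{N-n}\Big).
\end{aligned}
\end{equation}
\end{definition}

If $F$ is Euclidean and $v=2w$, then $T=0$ and we recover \eqref{eq:riem} with $K=0$.

\begin{proposition}[Transformation formula]\label{prop:formula}
Let $p\in\mathcal D$. Then $y'$ is differentiable at $0$, and for $N>n$,
\[
\inf_U\big\{-y''(0)-y'(0)^2/N\big\}=s^2\,\Ric'_N(x,p).
\]
For $N=n$ the infimum is $-\infty$ unless $S=0$.
\end{proposition}

\begin{proof}
Choose linear coordinates in which $G(p)=I$. Then $\xi=p$, $|p|=1$ and $s^2=a$. The matrix $T$ is symmetric, and differentiating $G(p)p=\nabla h(p)$ gives $Tp=0$. Write $w_p:=p\cdot\nabla w$ and $f_p:=p\cdot\nabla f$.

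At $t=0$ we have $\dot X=ap$ and $\dot P=a\nabla w$. The Riccati equation \eqref{eq:riccati} gives
\[
\tr\dot U=a\big(\Delta w-2|\nabla w|^2+4\,p\cdot U\nabla w-|U|^2\big),
\]
where $|\cdot|$ is the Hilbert--Schmidt norm on matrices. Formula \eqref{eq:y} reads $y'=a\big(\tr(GU)+\nabla f\cdot\nabla h\big)$, and so
\begin{align*}
a^{-2}y''={}&-2w_p(\tr U+f_p)+\tr(TU)+\Delta w-2|\nabla w|^2\\
&+4\,p\cdot U\nabla w-|U|^2+p\cdot\nabla^2f\,p+\nabla f\cdot\nabla w.
\end{align*}
The terms which are linear in $U$ add up to $2\tr(BU)$, where
\[
B:=\tfrac12T-w_pI+p\,\nabla w^T+\nabla w\,p^T.
\]
Using $Tp=0$, we compute
\[
|B|^2=\tfrac14|T|^2-w_p\tr T+(n-2)w_p^2+2|\nabla w|^2,\qquad\tr B+f_p=S.
\]
Put $V:=U-B$. For $T=0$ this is the transformed Hessian of \cite{H-C}. We obtain
\[
y''=-a\,\Ric'_\infty-a^2|V|^2,\qquad y'=a(\tr V+S).
\]
It remains to minimize $|V|^2-(\tr V+S)^2/N$ over symmetric matrices $V$. We may take $V$ proportional to $I$. The infimum is $-S^2/(N-n)$ if $N>n$, and it is $-\infty$ if $N=n$ and $S\ne0$.
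\end{proof}

\begin{theorem}[Curvature-dimension condition for $M'$]\label{th:cd}
Let $F$ be any norm, let $w,v\in C^2_c(\R^n)$ with $w\not\equiv0$, and let $K\le0$ and $N\in(n,\infty]$. Then $M'$ is $\CD(K,N)$ if and only if $F$ is regular and
\[
\Ric'_N(x,p)\ge K\qquad\text{for all }x\in\R^n,\ p\in\mathcal D.
\]
For a regular norm, $\Ric'_N$ is bounded, and it vanishes outside the supports of $w$ and $v$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{th:regular}, Lemma \ref{le:jac} and Proposition \ref{prop:formula}. The last sentence is clear from \eqref{eq:ricci}.

For the converse, choose $w_j,v_j\in C_c^\infty$ converging to $w,v$ in $C^2$. Choose smooth probability densities $\chi_j$ on ${\rm SO}(n)$ whose supports shrink to the identity, and put
\[
h^j(p):=\int h(Rp)\chi_j(R)\,\d R.
\]
Then $h^j$ is half the square of a regular norm which is smooth away from the origin. Moreover $h^j\to h$ in $C^2$ on compact subsets of $\R^n\setminus\{0\}$, and $\nabla^3h^j(p)$ is the $\chi_j$-average of the pull-backs $R^*\nabla^3h(Rp)$. Let $M'_j$ be the space built from $h^j,w_j,v_j$.

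The right-hand side of \eqref{eq:ricci} is a continuous function of $\nabla h$, $G$, the $2$-jets of $w$ and $v$, and the tensor $\nabla^3h$. It is concave in this last argument. Indeed, $T$ is linear in $\nabla^3h$, and $\tr(T^2)$ is a non-negative quadratic form because $T$ is self-adjoint with respect to $G$.

Let $2h^j(p)=1$. We evaluate this function on the data of $M_j'$ at $(x,p)$, but with $R^*\nabla^3h(Rp)$ in the last argument. For almost every $R$ in the support of $\chi_j$, these arguments are uniformly close to the data of $M'$ at $(x,Rp/F^*(Rp))$. So the value is at least $K-o(1)$. By Jensen's inequality, the $N$-Ricci curvature of $M'_j$ is at least $K-o(1)$.

Propositions \ref{prop:ohta} and \ref{prop:formula} now show that $M'_j$ is $\CD(K-o(1),N)$. The ratios of the distances of $M'_j$ and $M'$, and the ratios of their densities, tend to $1$ uniformly. By stability, $M'$ is $\CD(K,N)$.
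\end{proof}

We close with two characterizations of Euclidean norms, which answer the third question in the introduction. The obstruction in the first one is the $S$-curvature. That it can rule out $\CD(K,n)$ for smooth Finsler metrics was observed by Ohta \cite{O-R}.

\begin{corollary}\label{co:dim}
Let $F$ be any norm and let $w\in C^2_c(\R^n)$ be non-zero. Then $M'$ is $\CD(K,n)$ for some $v\in C^2(\R^n)$ and some $K\in\R$ if and only if $F$ is Euclidean.
\end{corollary}

\begin{proof}
Suppose that $F$ is Euclidean, and take $v=nw$. Then $S=0$, so $\Ric'_N$ does not depend on $N$. Theorem \ref{th:cd} gives $\CD(K,N)$ with one $K$ for all $N>n$, and hence $\CD(K,n)$ by stability.

Conversely, suppose that $M'$ is $\CD(K,n)$. Then $F$ is regular by Theorem \ref{th:regular}. By Lemma \ref{le:jac} and Proposition \ref{prop:formula}, we have $S=0$ for all $x$ and all $p\in\mathcal D$. Let $\Phi:=\log\det G$, so that $\tr T=\partial_{\nabla w}\Phi$. Using $S=0$ at $x_1,\dots,x_n$ and homogeneity, we find a constant matrix $Q$ such that
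\[
\nabla\Phi=Q^T\nabla h/h
\]
almost everywhere. The right-hand side is continuous, so $\Phi$ is $C^1$ and the identity holds on all of $\R^n\setminus\{0\}$.

Since $\Phi$ is $0$-homogeneous, we have $Qp\cdot\nabla h(p)=0$. Thus the group $e^{tQ}$ preserves $h$. It is therefore bounded and has determinant one, so it also preserves $\Phi$. Differentiating $\Phi(e^{tQ}p)$ once and $h(e^{tQ}p)$ twice at $t=0$, we get
\[
Q^2p\cdot\nabla h(p)=0,\qquad Qp\cdot G(p)Qp+Q^2p\cdot\nabla h(p)=0.
\]
Hence $Q=0$, and $\det G$ is constant.

We finish with Brickell's proof of Deicke's theorem \cite{Br}. By elliptic regularity, $h$ is smooth away from the origin. Differentiating $\Phi={\rm const}$ twice in a direction $e$ gives
\[
\tr\big(G^{-1}\nabla^2\partial_{ee}h\big)=\tr\big((G^{-1}\partial_eG)^2\big)\ge0.
\]
The function $\partial_{ee}h$ is $0$-homogeneous, so it attains its maximum. By the strong maximum principle it is constant. Thus $h$ is a quadratic form.
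\end{proof}

\begin{corollary}\label{co:time}
Let $F$ be any norm. Suppose that there are a positive definite matrix $Q$ and $K\in\R$ with the following property: $M'$ is $\CD(K,\infty)$ whenever $v=2w$ and $w\in C_c^\infty(\R^n)$ satisfies
\[
|w|,\ |\nabla w|,\ |\tr(Q\nabla^2w)|\le1.
\]
Then $F$ is Euclidean.
\end{corollary}

\begin{proof}
By Theorem \ref{th:cd}, $F$ is regular. Since $f=0$, formula \eqref{eq:ricci} shows that $\tr(G(p)\nabla^2w)\le C$ for all these $w$ and all $p\ne0$.

Choose coordinates in which $Q=I$, and suppose that $G(p)$ is not a multiple of $I$. Then there is a harmonic quadratic form $q$ with $\tr(G(p)\nabla^2q)>0$. Take $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$, and put
\[
w_j(x):=c\,q(x)\sum_{i=1}^j\chi(2^ix).
\]
The Laplacians of the summands are uniformly bounded and are supported in disjoint annuli. So for a small $c>0$, all the functions $w_j$ satisfy the required bounds. But $\nabla^2w_j(0)=cj\nabla^2q$, which is a contradiction for large $j$.

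Thus $G(p)=\alpha(p)I$ for some function $\alpha$. Locally, $\partial_ih$ then depends only on $p_i$, and so does $\alpha=\partial_{ii}h$. This holds for every $i$ and $n\ge2$, so $\alpha$ is constant.
\end{proof}

\end{document}
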